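\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{esint}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Boundary compactness for conic 4-spheres]{$\sigma_{2}$ Yamabe problem on conic spheres: a short proof of boundary compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang and Wei proved that conic 4-spheres of constant $\sigma_{2}$ curvature subconverge to a football or to the round sphere, together with their capacities, when the cone orders approach the critical case. We give a short proof which needs neither blow-up analysis nor a quantitative isoperimetric inequality. It also identifies the limit and shows that no volume is lost.
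\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the theorem of Fang and Wei \cite{FW2} on the boundary of the moduli space of constant $\sigma_{2}$ metrics on conic 4-spheres.

Notation and background come first. In dimension 4 the Schouten tensor is $A_{g}=\frac{1}{2}(\Ric-\frac{1}{6}R_{g}g)$, and $\sigma_{k}(g^{-1}A_{g})$ is the $k$-th elementary symmetric function of its eigenvalues. The problem of making this function constant in a conformal class goes back to Viaclovsky \cite{V}; for $k=2$ see also Chang-Gursky-Yang \cite{CGY}. When $k=2$, isolated singularities are conic, by work of Chang-Han-Yang \cite{CHY} and Han-Li-Teixeira \cite{HLT}. One thus obtains a counterpart of the theory of conic surfaces of Troyanov \cite{Tr} and Luo-Tian \cite{LT}. For surfaces, convergence to a football near the critical case is due to Fang-Lai \cite{FL}.

Let $D=\sum_{i=1}^{q}\beta_{i}p_{i}$ be a divisor on $S^{4}$, with distinct points $p_{i}$ and $-1<\beta_{i}<0$. Project stereographically from $p_{q}$. A conic metric with divisor $D$ then has the form $g=e^{2u}g_{E}$, where $u$ is smooth on $\R^{4}\setminus\{p_{1},\dots,p_{q-1}\}$ and
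\begin{itemize}
\item $u=\beta_{i}\ln|x-p_{i}|+v_{i}$ with $v_{i}$ bounded near $p_{i}$, for $i<q$;
\item $u=-(2+\beta_{q})\ln|x|+v_{\infty}$ with $v_{\infty}$ bounded near $\infty$.
\end{itemize}
We call $g$ a \emph{solution} if $\sigma_{2}(g^{-1}A_{g})=\frac{3}{2}$ away from the $p_{i}$, that is,
\begin{equation}\label{eq:main}
\sigma_{2}(A)=\tfrac{3}{2}e^{4u},\qquad A=-\nabla^{2}u+du\otimes du-\tfrac{1}{2}|\nabla u|^{2}g_{E},
\end{equation}
with eigenvalues taken relative to $g_{E}$. For $-1<\beta<0$, the \emph{football} $\bar g_{\beta}$ of \cite{CHY} is the radial solution with order $\beta$ at both $0$ and $\infty$. We let $\bar g_{0}$ be the round metric.

\begin{defn}[\cite{FW1}]
Put $\widetilde{\beta}_{j}=(\sum_{i\ne j}\beta_{i}^{3})^{1/3}$ and
\[
\delta_{j}(D)=\tfrac{3}{8}\widetilde{\beta}_{j}^{2}(\widetilde{\beta}_{j}+2)^{2}+\big(\widetilde{\beta}_{j}+\tfrac{3}{2}\big)\Big(\sum_{i\ne j}\beta_{i}^{2}-\widetilde{\beta}_{j}^{2}\Big)-\tfrac{3}{8}\beta_{j}^{2}(\beta_{j}+2)^{2}.
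\]
The divisor $D$ is \emph{subcritical} if $\delta_{j}(D)>0$ for every $j$.
\end{defn}

It is shown in \cite{FW1} that a solution has $\delta_{j}(D)\ge0$, with equality only for footballs. For $p\in S^{4}$, write $g=e^{2u}g_{E}$ in a stereographic chart with $p=\infty$. The capacities introduced in \cite{FW2} are
\[
K(S^{4},g,p)=\sup_{t\in\R}\frac{e^{4t}|\{u\ge t\}|}{|S^{3}|},\qquad K(S^{4},g)=\sup_{p\in S^{4}}K(S^{4},g,p).
\]
They do not depend on the choice of chart. Here is the theorem in question.

\begin{thm}[Fang-Wei \cite{FW2}]\label{thm:FW}
Let $g_{l}$ be solutions with subcritical divisors $D_{l}=\sum_{i=1}^{q}\beta_{l,i}p_{l,i}$. Assume that $\beta_{l,i}\to\beta_{i}$, where $\sum|\beta_{i}|>0$ and $2-\frac{1}{2}\sum(\beta_{i}^{3}+3\beta_{i}^{2})>0$. Assume also that for some $j$ and some $\epsilon>0$,
\begin{equation}\label{eq:hyp}
\widetilde{\beta}_{l,j}>-1+\epsilon,\qquad\lim_{l\to\infty}\delta_{j}(D_{l})=0.
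\end{equation}
Then a subsequence converges in the Gromov-Hausdorff sense to a metric $g_{\infty}$ which is round or a football, and along this subsequence
\begin{equation}\label{eq:cap}
K(S^{4},g_{\infty})=\lim_{l\to\infty}K(S^{4},g_{l}).
\end{equation}
\end{thm}

A subcritical divisor has $q\ge2$, so Theorem \ref{thm:FW} is contained in the following statement, which is the one we prove.

\begin{thm}\label{thm:main}
Let $g_{l}$ be solutions whose divisors have $q\ge2$ points and satisfy \eqref{eq:hyp}, and assume that $\beta_{l,j}\to\beta$. Then $\beta>-1$. Put $g_{\infty}=\bar g_{\beta}=e^{2u_{\infty}}g_{E}$. There are stereographic charts with $p_{l,j}=\infty$ in which the metrics $g_{l}=e^{2u_{l}}g_{E}$ have these properties:
\begin{enumerate}
\item[(a)] $e^{u_{l}}\to e^{u_{\infty}}$ in $L^{4}(\R^{4})$;
\item[(b)] the distance functions of $g_{l}$ converge uniformly to that of $g_{\infty}$;
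\item[(c)] $K(S^{4},g_{l},p)\to K(S^{4},g_{\infty},p)$ uniformly in $p\in S^{4}$.
\end{enumerate}
In particular \eqref{eq:cap} holds, and
\begin{equation}\label{eq:pointed}
\lim_{l\to\infty}K(S^{4},g_{l},p_{l,j})=\tfrac{1}{4}\big(1-\beta^{2}(2+\beta)^{2}\big).
\end{equation}
\end{thm}

In \cite{FW2} the limit is said to be characterized by \eqref{eq:cap}. The proof there concerns the identity itself, and we read the statement in that sense. A characterization in the literal sense is provided by \eqref{eq:pointed}, whose right side is strictly increasing in $\beta\in(-1,0]$. We do not claim that the supremum over all poles also distinguishes footballs.

\begin{cor}\label{cor:vol}
In Theorem \ref{thm:main}, $\Vol(g_{l})\to\Vol(g_{\infty})$. If $\beta_{l,i}\to\beta_{i}$ for all $i$, then either every $\beta_{i}$ is zero, or exactly two are nonzero and both equal $\beta$.
\end{cor}

Thus the loss of volume allowed for in \cite{FW2} does not occur, and under the hypotheses of Theorem \ref{thm:FW} the limit is never round.

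The proof in \cite{FW2} applies the quantitative isoperimetric inequality of Fusco-Maggi-Pratelli \cite{FMP} to the level sets of $u_{l}$. It obtains smooth convergence from local estimates, a blow-up argument and a Liouville theorem, and it identifies the limit by the rigidity theorem of \cite{FW1}. We use none of these. We do share the starting point, the monotone mass of \cite{FW1}, which we derive from scratch. The new observation is that the remainder in the monotonicity formula already forces the volumes and energies of the level sets to be close to those of a football. An averaging argument along segments turns this into (a), and (b) and (c) follow from (a). The only non-classical input is the expansion of a single solution at a cone point, Theorem \ref{thm:HLT}.

Our two auxiliary lemmas have antecedents. Lemma \ref{lem:center} is a compactness statement for the P\'olya-Szeg\H{o} inequality, of the kind proved by Burchard-Guo \cite{BG} following Brothers-Ziemer \cite{BZ}. Its proof adapts the observation that, for an extremal, the volume radius of the level sets is a $1$-Lipschitz function; see Ferone-Volpicelli \cite{FV} and Burchard-Ferone \cite{BF}. Lemma \ref{lem:dist} combines volume convergence with a lower bound for the metric, as in Allen-Sormani \cite{AS} and Allen-Bryden \cite{AB}. Volume comparison was used for singular $\sigma_{k}$ metrics by Gursky-Viaclovsky \cite{GV}.

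Section 2 contains the estimate along level sets, Section 3 the two auxiliary lemmas, and Section 4 the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:vol}.

\section{Estimates along the level sets}

In this section $g=e^{2u}g_{E}$ is a solution with $q\ge2$ and $p_{q}=\infty$. Norms and derivatives are Euclidean. We have
\[
\sigma_{1}:=\operatorname{tr}A=-\Delta u-|\nabla u|^{2},\qquad\Ric=2A+\sigma_{1}g_{E}.
\]
For a unit vector $\nu$, put $\tau(\nu)=\sigma_{1}-A(\nu,\nu)$. The following facts are standard; compare \cite{CGY,FW1}.

\begin{lem}\label{lem:point}
The function $e^{u}$ is superharmonic on $\R^{4}$. The quantities $\sigma_{1}$, $\tau(\nu)$ and $\Ric(\nu,\nu)$ are positive, and
\begin{equation}\label{eq:newton}
\tau(\nu)\Ric(\nu,\nu)\ge\tfrac{9}{2}e^{4u}.
\end{equation}
\end{lem}

\begin{proof}
Since $\sigma_{1}^{2}-|A|^{2}=3e^{4u}$, the sign of $\sigma_{1}$ is constant. Also $\Delta e^{u}=-\sigma_{1}e^{u}$. If $\sigma_{1}<0$, the maximum principle gives $e^{u}\le\eta\sum_{i<q}|x-p_{i}|^{-2}$ for every $\eta>0$, which is absurd. So $\sigma_{1}>0$. As $e^{u}\to+\infty$ at the finite $p_{i}$, it is superharmonic on all of $\R^{4}$.

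The restriction of $A$ to $\nu^{\perp}$ has trace $\tau$, so $|A|^{2}\ge A(\nu,\nu)^{2}+\tau^{2}/3$. Hence
\[
3e^{4u}\le\tfrac{2}{3}\tau\big(\tau+3A(\nu,\nu)\big)=\tfrac{2}{3}\tau\Ric(\nu,\nu).
\]
Both factors are positive because $2\tau+\Ric(\nu,\nu)=3\sigma_{1}$.
\end{proof}

\begin{thm}[Han-Li-Teixeira \cite{HLT}; in this form, {\cite[Lemma 7]{FW1}}]\label{thm:HLT}
For a solution with $\sigma_{1}>0$, each $v_{i}$ extends continuously to $p_{i}$, and
\[
|x-p_{i}||\nabla v_{i}|+|x-p_{i}|^{2}|\nabla^{2}v_{i}|\to0\qquad\text{as }x\to p_{i}.
\]
By inversion, $v_{\infty}$ has a limit and $|x||\nabla v_{\infty}|+|x|^{2}|\nabla^{2}v_{\infty}|\to0$ as $x\to\infty$.
\end{thm}

As in \cite{FW1}, $\fint$ stands for $\frac{1}{|S^{3}|}\int$. Let $S(t)=\{u>t\}$ and $L(t)=\{u=t\}$, and put
\[
a=|\beta_{q}|,\qquad\tilde a=|\widetilde{\beta}_{q}|,\qquad\phi(s)=3s^{2}-s^{3},\qquad\psi(s)=s^{2}(2-s)^{2}.
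\]
Define positive functions $m,z,\rho,c$ of $t\in\R$ by
\begin{gather*}
m=\sum_{i<q}\phi(|\beta_{i}|)+3\fint_{S(t)}e^{4u},\qquad z^{3}=\tilde a^{3}+\fint_{S(t)}\Ric(\nabla u,\nabla u),\\
\rho^{4}=4\fint_{S(t)}1,\qquad c=e^{4t}\rho^{4}.
\end{gather*}
The functions $m,z,\rho$ are decreasing, and $\rho$ is the radius of a ball with the volume of $S(t)$. By Sard's theorem almost every $t$ is a regular value. For such $t$, the set $L(t)$ is a nonempty compact hypersurface with outer normal $\nu=-\nabla u/|\nabla u|$, and we put $I_{k}=\fint_{L(t)}|\nabla u|^{k}$. The isoperimetric inequality reads $I_{0}\ge\rho^{3}$.

Consider the vector fields
\[
X=(\Delta u+|\nabla u|^{2})\nabla u-\nabla^{2}u\,\nabla u,\qquad Y=-|\nabla u|^{2}\nabla u.
\]
A direct computation gives
\begin{gather*}
\dv X=2\sigma_{2}(A)=3e^{4u},\qquad\dv Y=\Ric(\nabla u,\nabla u),\\
Y\cdot\nu=|\nabla u|^{3},\qquad(2X-Y)\cdot\nu=2\tau(\nu)|\nabla u|.
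\end{gather*}
For the model function $-s\ln|x|$, the fluxes of $X$ and $Y$ out of a sphere about $0$ are $\phi(s)|S^{3}|$ and $s^{3}|S^{3}|$. By Theorem \ref{thm:HLT}, these are the limiting fluxes for $u$ at $p_{i}$, with $s=|\beta_{i}|$, and at $\infty$, with $s=2-a$. The divergence theorem now shows that $z$ is finite, that
\begin{equation}\label{eq:flux}
z^{3}=I_{3},\qquad2m-z^{3}=2\fint_{L(t)}\tau(\nu)|\nabla u|
\end{equation}
at regular values, and that
\begin{equation}\label{eq:ends}
\begin{aligned}
z(-\infty)&=2-a, & m(-\infty)&=\phi(2-a),\\
z(+\infty)&=\tilde a, & m(+\infty)&=\phi(\tilde a)+3\Big(\sum_{i<q}\beta_{i}^{2}-\tilde a^{2}\Big).
\end{aligned}
\end{equation}
In particular $z<2$ and $m<4$. Also $c(\pm\infty)=0$, by dominated convergence.

Almost everywhere on $\{\nabla u=0\}$ we have $\nabla^{2}u=0$, which contradicts \eqref{eq:main}. So this set is null. By the coarea formula, $m,z,c$ are locally absolutely continuous, and almost everywhere
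\begin{equation}\label{eq:der}
\mu:=-m'=3e^{4t}I_{-1},\quad-(z^{3})'=\fint_{L(t)}\Ric(\nu,\nu)|\nabla u|,\quad\big(\tfrac{3}{4}c-m\big)'=3c.
\end{equation}

On a football, $m=\phi(z)$ and $c=\psi(z)-\psi(a)$. Our main estimate says that these relations nearly hold whenever $\delta_{q}(D)$ is small.

\begin{prop}\label{prop:key}
We have $\delta_{q}(D)\ge0$. If $\theta:=(6\delta_{q}(D))^{1/4}\le1$, then for all $t$,
\[
|m-\phi(z)|\le10\,\theta,\qquad|c-\psi(z)+\psi(a)|\le14\,\theta.
\]
\end{prop}

\begin{proof}
Put $w=m-\phi(z)$ and
\begin{equation}\label{eq:M}
M=(3-2z)m+\tfrac{1}{4}z^{4}-\tfrac{9}{4}c=\tfrac{9}{4}(\psi(z)-c)+(3-2z)w.
\end{equation}
This is nine times the mass of \cite{FW1}. By \eqref{eq:ends},
\[
M(-\infty)=\tfrac{9}{4}\psi(a),\qquad M(+\infty)-M(-\infty)=6\delta_{q}(D).
\]
Let $y=-(2m-z^{3})z'/\mu$ and $\zeta=3c/\mu=\rho^{4}/I_{-1}$. Differentiating, with the last identity in \eqref{eq:der}, we find
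\begin{equation}\label{eq:two}
M'=(2z+y-3\zeta)\mu,\qquad\Big(\frac{w}{z^{2}}\Big)'=\frac{(y-z)\mu}{z^{3}}.
\end{equation}

By \eqref{eq:flux}, \eqref{eq:der}, \eqref{eq:newton} and the Cauchy-Schwarz inequality,
\[
3z^{2}y\mu=2\fint_{L(t)}\tau(\nu)|\nabla u|\cdot\fint_{L(t)}\Ric(\nu,\nu)|\nabla u|\ge9e^{4t}I_{1}^{2}.
\]
Since $I_{1}I_{-1}\ge I_{0}^{2}\ge\rho^{6}$, this gives $z^{2}y\ge I_{1}^{2}/I_{-1}\ge\zeta^{3}$. Using $z<2$, we get
\[
E:=2z+y-3\zeta\ge2z+\frac{\zeta^{3}}{z^{2}}-3\zeta=\frac{(z-\zeta)^{2}(2z+\zeta)}{z^{2}}\ge(z-\zeta)^{2}.
\]
So $M$ is nondecreasing, $\delta_{q}(D)\ge0$, and $\int E\mu\,dt=\theta^{4}$.

Now let $\theta\le1$. As $\int\mu\,dt\le4$, we have $\int|z-\zeta|\mu\,dt\le2\theta^{2}$. Since $y-z=E-3(z-\zeta)$, it follows that $\int|y-z|\mu\,dt\le7\theta^{2}$. Integrate the second identity in \eqref{eq:two} over $(-\infty,t)$. There $z\ge z(t)$, and $w(-\infty)=0$, so
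\[
z(t)|w(t)|\le7\theta^{2}.
\]
Hence $|w(t)|\le7\theta$ if $z(t)\ge\theta$. If $z(t)<\theta$, choose $s<t$ with $z(s)=\theta$, which is possible as $z(-\infty)>1$. Then $0\le m(t)\le m(s)\le\phi(\theta)+7\theta\le10\theta$ and $0\le\phi(z(t))\le3\theta$. In both cases $|w(t)|\le10\theta$. Finally, \eqref{eq:M} gives
\[
\tfrac{9}{4}|\psi(z)-c-\psi(a)|\le M-M(-\infty)+3|w|\le31\,\theta.\qedhere
\]
\end{proof}

\section{Technical tools}

We first describe the football. For a radial function $u=U(|x|)$, put $\xi(s)=U(e^{s})+s$. Then \eqref{eq:main} becomes $-\xi''(1-\xi'^{2})=e^{4\xi}$, and $(1-\xi'^{2})^{2}-e^{4\xi}$ is constant. For $0\le a<1$, the metric $\bar g_{-a}$ is given by the solution with $\xi'(0)=0$ for which this constant is $\psi(a)$. The derivative $\xi'$ decreases from $1-a$ to $a-1$, so $U'<0$. Define $Z$ on the range of $U$ by
\[
Z(U(r))=-rU'(r)=1-\xi'(\ln r)\in(a,2-a).
\]
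Since $1-\xi'^{2}=Z(2-Z)$, the equation for $\xi$ yields
\begin{gather}
Z'=-\frac{\psi(Z)-\psi(a)}{Z^{2}(2-Z)},\qquad Z(U(1))=1,\label{eq:ode}\\
r^{4}e^{4U(r)}=\psi\big(Z(U(r))\big)-\psi(a),\qquad3\fint_{\R^{4}}e^{4U(|x|)}=\phi(2-a)-\phi(a).\label{eq:foot}
\end{gather}

In the next two lemmas, $u_{\infty}(x)=U(|x|)$ and $g_{\infty}=\bar g_{-a}$. The metrics $g_{l}=e^{2u_{l}}g_{E}$ are solutions as in Section 2, and a subscript $l$ marks the objects attached to them.

\begin{lem}\label{lem:center}
Suppose that $\int e^{4u_{l}}\to\int e^{4u_{\infty}}$ and that, for every $r>0$,
\begin{equation}\label{eq:profile}
\rho_{l}(U(r))\to r,\qquad z_{l}(U(r))\to-rU'(r).
\end{equation}
Then there are points $x_{l}$ such that $e^{u_{l}(x_{l}+\cdot)}\to e^{u_{\infty}}$ in $L^{4}(\R^{4})$.
\end{lem}

\begin{proof}
Fix $0<2\eta<R$. Truncate $u_{l}$ to the interval $[U(R),U(\eta)]$ and compose with $U^{-1}$. This gives a Lipschitz function $f_{l}:\R^{4}\to[\eta,R]$, equal to $\eta$ on $F_{l}=S_{l}(U(\eta))$. Let $\Omega_{l}=\{\eta<f_{l}<R\}$. The coarea formula, the isoperimetric inequality and \eqref{eq:flux} give
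\[
\fint_{\Omega_{l}}|\nabla f_{l}|\ge\int_{\eta}^{R}\rho_{l}(U(r))^{3}\,dr,\qquad\fint_{\Omega_{l}}|\nabla f_{l}|^{4}=\int_{\eta}^{R}\frac{z_{l}(U(r))^{3}}{|U'(r)|^{3}}\,dr.
\]
By \eqref{eq:profile} and bounded convergence, both right sides tend to $(R^{4}-\eta^{4})/4$, and so does $\fint_{\Omega_{l}}1$. Since $3(s-1)^{2}\le s^{4}-4s+3$ for $s\ge0$, we obtain $\int_{\Omega_{l}}(|\nabla f_{l}|-1)^{2}\to0$. Hence $k_{l}=(|\nabla f_{l}|-1)_{+}$ tends to $0$ in $L^{1}(\R^{4})$.

For each $h\in\R^{4}$ and almost every $x\in F_{l}$,
\[
f_{l}(x+h)\le\eta+|h|+|h|\int_{0}^{1}k_{l}(x+sh)\,ds.
\]
Therefore
\[
\int_{F_{l}}\int_{B_{R}}\big(f_{l}(x+h)-\eta-|h|\big)_{+}\,dh\,dx\le R|B_{R}|\,\|k_{l}\|_{L^{1}}\to0.
\]
As $|F_{l}|\to|B_{\eta}|>0$, there are $x_{l}\in F_{l}$ at which the inner integral tends to $0$. For $h\in B_{R-2\eta}$ outside a set of measure $o(1)$, we then have $f_{l}(x_{l}+h)<|h|+2\eta$, that is, $u_{l}(x_{l}+h)>U(|h|+2\eta)$. Consequently
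\[
\limsup_{l\to\infty}\int_{\R^{4}}\big(e^{4u_{\infty}}-e^{4u_{l}(x_{l}+\cdot)}\big)_{+}\le\int_{\R^{4}}e^{4u_{\infty}}-\int_{B_{R-2\eta}}e^{4U(|h|+2\eta)}\,dh.
\]
The right side tends to $0$ as $\eta\to0$ and $R\to\infty$. So the $x_{l}$ can be chosen to make the integral on the left tend to $0$. Since the total integrals converge, $e^{4u_{l}(x_{l}+\cdot)}\to e^{4u_{\infty}}$ in $L^{1}$. The inequality $|s-t|^{4}\le|s^{4}-t^{4}|$ for $s,t\ge0$ finishes the proof.
\end{proof}

Let $d_{l}$ and $d$ be the length metrics of $g_{l}$ and $g_{\infty}$ on $S^{4}=\R^{4}\cup\{\infty\}$. They are finite and induce the usual topology, because all orders exceed $-1$.

\begin{lem}\label{lem:dist}
If $e^{u_{l}}\to e^{u_{\infty}}$ in $L^{4}(\R^{4})$, then $d_{l}\to d$ uniformly on $S^{4}\times S^{4}$.
\end{lem}

\begin{proof}
\emph{Lower bound.} Given $\eta>0$, choose neighborhoods of $0$ and $\infty$ of $d$-diameter less than $\eta$. By Lemma \ref{lem:point}, $e^{u_{l}(x)}$ is at least the mean of $e^{u_{l}}$ over $B_{r}(x)$. For fixed $r$, these means converge uniformly to those of $e^{u_{\infty}}$. Taking $r$ small, we get $e^{u_{\infty}}\le(1+\eta)e^{u_{l}}$ outside the two neighborhoods for large $l$. Cutting out of a curve the part between its first and last visits to each neighborhood shows that $d\le(1+\eta)d_{l}+2\eta$. As $d$ is bounded,
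\begin{equation}\label{eq:lower}
d\le d_{l}+\varepsilon_{l},\qquad\text{where }\varepsilon_{l}\to0.
\end{equation}

\emph{Volume of balls.} By Theorem \ref{thm:HLT}, near a point of order $b\in(-1,0)$ the metric $g_{l}$ is $1+o(1)$ times the cone $dr^{2}+(1+b)^{2}r^{2}g_{S^{3}}$. On this cone, two points at distance $r$ from the vertex are at most $2r\sin(\frac{\pi}{2}(1+b))<2r$ apart. So a shortest curve between regular points avoids the cone points, and it lies in the region where $\Ric>0$. The usual proof of the Bishop-Gromov inequality therefore applies. With $\Lambda_{l}=\diam(S^{4},d_{l})$, it gives
\begin{equation}\label{eq:BG}
\Vol_{g_{l}}\{d_{l}(x,\cdot)\le s\Lambda_{l}\}\ge s^{4}\Vol(g_{l}),\qquad0<s<1,
\end{equation}
for regular $x$, and hence by continuity for all $x$.

\emph{Upper bound.} It suffices to find, in any subsequence, a further one along which $\limsup\max(d_{l}-d)\le0$. Let $(x_{l},y_{l})$ maximize $d_{l}-d$, and put $f_{l}=d_{l}(x_{l},\cdot)$. Then $f_{l}\in W_{loc}^{1,4}(\R^{4})$ and $|\nabla f_{l}|\le e^{u_{l}}$. By the Poincar\'e inequality and Rellich's theorem, along a subsequence $f_{l}-b_{l}\to f$ in $L_{loc}^{1}$ for suitable constants $b_{l}$. The limit satisfies $|\nabla f|\le e^{u_{\infty}}$, so we may take $f$ to be $1$-Lipschitz for $d$.

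Fix $s\in(0,1)$. Since $e^{4u_{l}}$ converges in $L^{1}(\R^{4})$, the $g_{l}$-volume of $\{|f_{l}-b_{l}-f|>s\}$ tends to $0$. By \eqref{eq:BG}, for large $l$ there are points $x_{l}',y_{l}'$ outside this set with $d_{l}(x_{l},x_{l}')\le s\Lambda_{l}$ and $d_{l}(y_{l},y_{l}')\le s\Lambda_{l}$. Using \eqref{eq:lower} in the last step, we get
\begin{align*}
d_{l}(x_{l},y_{l})&\le f_{l}(y_{l}')-f_{l}(x_{l}')+2s\Lambda_{l}\le d(x_{l}',y_{l}')+2s+2s\Lambda_{l}\\
&\le d(x_{l},y_{l})+2s+4s\Lambda_{l}+2\varepsilon_{l}.
\end{align*}
Now $\Lambda_{l}\le\diam(S^{4},d)+\max(d_{l}-d)$, so the choice $s=\frac{1}{8}$ shows that $\Lambda_{l}$ is bounded. Letting $l\to\infty$ and then $s\to0$ completes the proof.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Relabel so that $j=q$, and take charts with $p_{l,q}=\infty$. Put $a_{l}=|\beta_{l,q}|$, $\tilde a_{l}=|\widetilde{\beta}_{l,q}|$ and $a=|\beta|$. By \eqref{eq:hyp} and Proposition \ref{prop:key},
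\begin{equation}\label{eq:unif}
m_{l}-\phi(z_{l})\to0,\qquad c_{l}-\psi(z_{l})\to-\psi(a)
\end{equation}
uniformly in $t$. Let $t\to+\infty$ and use \eqref{eq:ends}. The second relation gives $\psi(\tilde a_{l})\to\psi(a)$. Since $\psi$ is strictly increasing on $[0,1]$ and $\tilde a_{l}<1-\epsilon$, we conclude from the two relations that
\begin{equation}\label{eq:orders}
\tilde a_{l}\to a<1,\qquad\sum_{i<q}\beta_{l,i}^{2}\to a^{2}.
\end{equation}
Let $U$ and $Z$ belong to $g_{\infty}=\bar g_{-a}$. By \eqref{eq:ends}, \eqref{eq:orders} and \eqref{eq:foot},
\[
3\fint e^{4u_{l}}=m_{l}(-\infty)-m_{l}(+\infty)\to\phi(2-a)-\phi(a)=3\fint e^{4u_{\infty}}.
\]

Replacing $u_{l}(x)$ by $u_{l}(kx)+\ln k$ shifts the argument of $m_{l},z_{l},c_{l}$ by $\ln k$. As $\tilde a_{l}<1<2-a_{l}$, we can arrange that $z_{l}(t_{0})=1$, where $t_{0}=U(1)$. By Helly's theorem, any subsequence of the monotone functions $z_{l}$ has a further subsequence converging pointwise to some $z:\R\to[0,2]$. Integrate $(\frac{3}{4}c_{l}-m_{l})'=3c_{l}$ and pass to the limit using \eqref{eq:unif}. With $G=\frac{3}{4}\psi-\phi$, this gives
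\[
G(z(t))-G(1)=3\int_{t_{0}}^{t}\big(\psi(z)-\psi(a)\big)\,dt.
\]
Since $G'(s)=-3s^{2}(2-s)$, the function $z$ is continuous and solves \eqref{eq:ode} wherever $0<z<2$. By uniqueness for this equation, $z=Z$ on the range of $U$. So the whole sequence satisfies $z_{l}(U(r))\to-rU'(r)$. By \eqref{eq:unif} and \eqref{eq:foot},
\[
\rho_{l}(U(r))^{4}=e^{-4U(r)}c_{l}(U(r))\to r^{4}.
\]
After translating the charts, (a) follows from Lemma \ref{lem:center}. Then (b) follows from Lemma \ref{lem:dist}. In particular, $(S^{4},g_{l})\to(S^{4},g_{\infty})$ in the Gromov-Hausdorff sense.

For (c), let $N(F)=\sup_{\lambda>0}\lambda^{4}|\{F\ge\lambda\}|$ for $F\ge0$, so that $N(F)\le\|F\|_{L^{4}}^{4}$. If $H\ge0$ and $0<s<1$, then
\[
\{F\ge\lambda\}\subset\{H\ge(1-s)\lambda\}\cup\{|F-H|\ge s\lambda\},
\]
and hence
\[
N(F)\le(1-s)^{-4}N(H)+s^{-4}\|F-H\|_{L^{4}}^{4}.
\]
Thus $N$ is uniformly continuous on bounded sets of nonnegative functions in $L^{4}$. Moving the pole to $p$ by a M\"obius map $T$ replaces a conformal factor $F$ by $|T'|\,F\circ T$, where $|T'|^{4}$ is the absolute value of the Jacobian. This is a linear isometry of $L^{4}(\R^{4})$. So the convergence in (a) holds at the same rate for every pole, and (c) follows.

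Taking the supremum over $p$ gives \eqref{eq:cap}. Taking $p=\infty$ gives \eqref{eq:pointed}, because by \eqref{eq:foot}
\[
K(S^{4},g_{\infty},\infty)=\tfrac{1}{4}\max_{r>0}r^{4}e^{4U(r)}=\tfrac{1}{4}(1-\psi(a)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vol}]
The volumes converge by (a). By \eqref{eq:orders}, we have $\sum_{i\ne j}\beta_{i}^{2}=a^{2}$ and $\sum_{i\ne j}|\beta_{i}|^{3}=a^{3}$. Hence $|\beta_{i}|\le a$ and $\sum_{i\ne j}\beta_{i}^{2}(a-|\beta_{i}|)=0$. So each $|\beta_{i}|$ with $i\ne j$ is $0$ or $a$, and if $a>0$ exactly one of them is $a$.
\end{proof}

\begin{thebibliography}{FMP}

\bibitem[AB]{AB} B. Allen and E. Bryden, \emph{Sobolev inequalities and convergence for Riemannian metrics and distance functions}, arXiv:2112.05105.

\bibitem[AS]{AS} B. Allen and C. Sormani, \emph{Relating notions of convergence in geometric analysis}, Nonlinear Anal. 200 (2020); arXiv:1911.04522.

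\bibitem[BZ]{BZ} J. Brothers and W. Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. 384 (1988), 153--179.

\bibitem[BF]{BF} A. Burchard and A. Ferone, \emph{On the extremals of the P\'olya-Szeg\H{o} inequality}, Indiana Univ. Math. J. 64 (2015); arXiv:1407.6567.

\bibitem[BG]{BG} A. Burchard and Y. Guo, \emph{Compactness via symmetrization}, J. Funct. Anal. 214 (2004), 40--73.

\bibitem[CGY]{CGY} S.-Y. A. Chang, M. Gursky and P. Yang, \emph{An equation of Monge-Amp\`ere type in conformal geometry, and four-manifolds of positive Ricci curvature}, Ann. of Math. 155 (2002), 709--787.

\bibitem[CHY]{CHY} S.-Y. A. Chang, Z.-C. Han and P. Yang, \emph{Classification of singular radial solutions to the $\sigma_{k}$ Yamabe equation on annular domains}, J. Differential Equations 216 (2005), 482--501.

\bibitem[FL]{FL} H. Fang and M. Lai, \emph{On convergence to a football}, Math. Ann. 366 (2016); arXiv:1501.06881.

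\bibitem[FW1]{FW1} H. Fang and W. Wei, \emph{$\sigma_{2}$ Yamabe problem on conic 4-spheres}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1810.05073. Numbering refers to the arXiv version.

\bibitem[FW2]{FW2} H. Fang and W. Wei, \emph{The $\sigma_{2}$ Yamabe problem on conic spheres, II: Boundary compactness of the moduli}, Pacific J. Math. 311 (2021), 33--51; arXiv:1909.13418.

\bibitem[FV]{FV} A. Ferone and R. Volpicelli, \emph{Convex rearrangement: equality cases in the P\'olya-Szeg\H{o} inequality}, Calc. Var. Partial Differential Equations 21 (2004), 259--272.

\bibitem[FMP]{FMP} N. Fusco, F. Maggi and A. Pratelli, \emph{The sharp quantitative isoperimetric inequality}, Ann. of Math. 168 (2008), 941--980.

\bibitem[GV]{GV} M. Gursky and J. Viaclovsky, \emph{Prescribing symmetric functions of the eigenvalues of the Ricci tensor}, Ann. of Math. 166 (2007), 475--531.

\bibitem[HLT]{HLT} Z.-C. Han, Y. Y. Li and E. Teixeira, \emph{Asymptotic behavior of solutions to the $\sigma_{k}$-Yamabe equation near isolated singularities}, Invent. Math. 182 (2010), 635--684.

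\bibitem[LT]{LT} F. Luo and G. Tian, \emph{Liouville equation and spherical convex polytopes}, Proc. Amer. Math. Soc. 116 (1992), 1119--1129.

\bibitem[Tr]{Tr} M. Troyanov, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. 324 (1991), 793--821.

\bibitem[V]{V} J. Viaclovsky, \emph{Conformal geometry, contact geometry, and the calculus of variations}, Duke Math. J. 101 (2000), 283--316.

\end{thebibliography}

\end{document}
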